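\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cW}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\bL}{\mathbb L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\bi}{\mathbf i}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Butterfly solutions of 3D reflection equations]
{Symmetric Butterfly Solutions of 3D Reflection Equations:\\
Types B and C, Range of Parameters,\\ and Arbitrary Weyl Groups}
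\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue and Kuniba solved the three-dimensional reflection equation of type~C
by operators built from four and ten quantum dilogarithms. We solve the
equations of both types B and C, allowing each of the seven factors its own
external fields, and determine which fields are admissible. Up to shifts of
the canonical variables the solutions depend on 14 parameters, of which the
earlier solution realizes 7. The equations without fields are the rank three
cases of a theorem for all symmetrizable Kac--Moody Weyl groups. We also
characterize the $K$-operators by a quantized reflection equation and reduce
them to the two solutions of Kuniba and Okado.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}
The three-dimensional reflection equation (3DRE) of Isaev and Kulish
\cite{IsK} is the consistency condition for adding a boundary to a solution
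$R$ of the tetrahedron equation. We use it in the form
\begin{equation}\label{3dre}
R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}
=R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}.
\end{equation}
Kuniba and Okado obtained solutions on Fock spaces from the quantized
coordinate rings of types C and B \cite{KO12,KO13}; see \cite{Y21} for a super
analogue. Solutions in terms of $q$-Weyl algebras come from the cluster algebra
method of Sun and Yagi \cite{SY}. The Fock--Goncharov quiver was treated in
\cite{IKT}. For the larger symmetric butterfly quiver, the $R$-operator was
found in \cite{IKSTY}, and Inoue and Kuniba \cite[Th.~6.6]{IK} constructed a
$K$-operator satisfying \eqref{3dre}.

Their theorem concerns type C and a particular family of parameters.
They expect that a second $K$-operator solves the equation of type B
\cite[Rem.~6.7]{IK}, that $K$ is characterized by a quantized reflection
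equation, and that the solutions of \cite{KO12,KO13} arise by specialization
\cite[\S\S1.2, 1.4]{IK}. In this paper we enlarge their family, extend the
theorem to all Weyl groups, and confirm these three expectations.

\subsection{New solutions to 3DRE}\label{ss:new}
Throughout, $q=\e^\hbar\in\C$ is transcendental. Put $(r,r')=(1,2)$ for type C
and $(r,r')=(2,1)$ for type B. Take canonical variables with
\[
[u_k,w_l]=\hbar\gamma_k\delta_{kl},\quad [u_k,u_l]=[w_k,w_l]=0,\quad
(\gamma_1,\dots,\gamma_9)=(r,r,r',r,r,r',r,r,r').
\]
Write $\psi(\alpha)=\Psi_{q^r}(\e^\alpha)$ and
$\psi'(\alpha)=\Psi_{q^{r'}}(\e^\alpha)$, where $\Psi_q$ is the quantum
dilogarithm \eqref{Psi}, and let $\rho_{jk}$ interchange the $j$th and $k$th
canonical pairs. With $W=w_i-w_j+w_k$, set
\begin{equation}\label{R}
\begin{split}
R_{ijk}={}&\psi(u_i+u_k+W)^{-1}\psi(u_i-u_k+W)^{-1}\\
&\cdot\psi(u_i-u_k-W)\,\psi(u_i+2u_j-u_k-W)\,
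\e^{\frac1{r\hbar}(u_k-u_j)w_i}\rho_{jk}.
\end{split}
\end{equation}
With $\xi,\bar\xi=u_i-u_k\mp(w_i-rw_j+w_k)$ and
$\zeta,\bar\zeta=u_j-u_l\mp(w_j-r'w_k+w_l)$, where the lower signs belong to
the barred letters, set
\begin{equation}\label{K}
\begin{split}
K_{ijkl}={}&\psi(\bar\xi+2u_k)^{-1}\psi'(\bar\zeta+2u_l)^{-1}
\cdot\psi'(\bar\zeta)^{-1}\psi(\bar\xi)^{-1}\psi'(\bar\zeta)
\cdot\psi'(\zeta)\psi(\xi)\psi'(\zeta)^{-1}\\
&\cdot\psi(\xi+r\zeta+2u_k)\,\psi'(\bar\zeta+2u_l)\,
\e^{\frac1\hbar(u_l-u_j)w_i}\rho_{jl}.
\end{split}
\end{equation}

Let $s$ run over the seven index sets in \eqref{3dre}, ordered as on its left
hand side, and let $X_s$ be the corresponding operator \eqref{R} or \eqref{K}.
For $\lambda\in\C^9$ put $T(\lambda)=\exp\sum_k\lambda_ku_k/(\hbar\gamma_k)$ and
\[
\partial_{ijk}\lambda=\lambda_i-\lambda_j+\lambda_k,\qquad
\partial_{ijkl}\lambda=(\lambda_i-r\lambda_j+\lambda_k,\;
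\lambda_j-r'\lambda_k+\lambda_l).
\]
For every $s$ choose vectors $\lambda^s,\nu^s\in\C^9$ supported on $s$, which
we call external fields, and set
\begin{equation}\label{dress}
\widetilde X_s=T(\lambda^s)\,X_s\,T(\nu^s-\lambda^s).
\end{equation}
Consider the condition that, for some $\kappa\in\C^9$,
\begin{equation}\label{cond}
\partial_s\Bigl(\lambda^s+\sum_{t<s}\nu^t\Bigr)=\partial_s\kappa
=\partial_s\Bigl(\lambda^s+\sum_{t>s}\nu^t\Bigr)\qquad\text{for all }s.
\end{equation}
Our main result is Theorem~\ref{th:main}:

\smallskip\noindent\textbf{Theorem.}
{\em In both types B and C, the operators $\widetilde X_s$ satisfy the 3DRE
\eqref{3dre} if \eqref{cond} holds. Conversely, if they satisfy the 3DRE, then
\eqref{cond} holds modulo $2\pi\sqrt{-1}\,\Z$.}
\smallskip

As in \cite{IK}, equality means that the dilogarithm parts agree as formal
Laurent series and that the monomial parts agree. After the shifts of the
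canonical variables have been used up, \eqref{cond} leaves $14$ parameters.
Counted in the same way, the $24$ parameters of \cite{IK} reduce to $7$, and
they give a subfamily of ours (\S\ref{ss:count}).

The case without fields is a special case of Theorem~\ref{th:path}.
For any symmetrizable generalized Cartan matrix we attach an explicit operator
to each braid move, including the moves of length six. We show that the product
along a sequence of braid moves between reduced words is well defined and
depends only on its two ends. This covers, for example, $B_n$, $C_n$, $F_4$ and
all affine types. The characterization of $K$ and its reduction to
\cite{KO12,KO13} are Theorems~\ref{th:qre} and~\ref{th:KO}.

\subsection{Method}
The proof in \cite{IK} follows $46$ mutations on each side of the equation.
We use instead the idea of Kapranov and Voevodsky \cite{KV}, also the basis of
\cite{KO12}: both sides intertwine the same products of $L$-operators, and an
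intertwiner is unique. We need it for $q$-Weyl algebras in place of Soibelman's
Fock modules \cite{So}. In type A, intertwining relations for such
$R$-operators appear in \cite{BV} and \cite[\S7]{IKSTY}.

To construct the intertwiners we bring the product of $L$-operators to Gauss
form and transform its two triangular factors separately. This is an operator
version of the moves on double words in \cite{FG}; the relation between double
Bruhat cells and the tetrahedron equation was observed in \cite{GSZ}. The
triangular factors are Berenstein's group-like elements \cite{Be}.
The search for good signs in \cite{IK} is replaced by the choice of a maximal
chain in the Bruhat order, which places all the dilogarithms in one ring of
formal series.

\subsection{Outlook}
The converse in our theorem is a statement about the family \eqref{dress}.
We do not classify deformations in which different factors carry different
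shifts of the $u_k$, nor the fields for Weyl groups of higher rank.
The modular double versions of the identities are not treated here either.

\subsection{Outline of the paper}
Notations are fixed in \S\ref{s:basic}. The operators are constructed in
\S\ref{s:op}, and the theorem for arbitrary Weyl groups is proved in
\S\ref{s:weyl}. In \S\ref{s:main} we prove the main result and compare it with
\cite{IK}. The characterization and the reduction of $K$ are in \S\ref{s:red}.
Appendix~\ref{app} contains the computation for $G_2$.

\section{Basics of $q$-Weyl algebras and notations}\label{s:basic}

\subsection{$q$-Weyl algebras}
Consider canonical pairs with $[u_k,w_k]=\hbar\gamma_k$,
$\gamma_k\in\Z_{>0}$, labeled by \emph{sites} $k=1,\dots,N$. Let $\Gamma$ be
the lattice spanned by the $u_k,w_k$, and write
$[\alpha,\beta]=\hbar\,\omega(\alpha,\beta)$. The $q$-Weyl algebra $\cW$ has
the basis $\e^\alpha$ $(\alpha\in\Gamma)$ with
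$\e^\alpha\e^\beta=q^{\omega(\alpha,\beta)/2}\e^{\alpha+\beta}$.

A \emph{ranking} is a total order $\succ$ on the sites. We call
$\alpha\in\Gamma$ \emph{positive} if it involves some $u_k$ and the highest
such $u_k$ has a positive coefficient. Let $\hW$ consist of the series
supported on finitely many translates of a monoid generated by finitely many
positive elements. For any finite set of positive elements there is a linear
form $\Gamma\to\Z$ that is positive on it, so $\hW$ is a ring. Ordering the
$w$-parts lexicographically as well, we obtain a total order on the group
$\Gamma$ for which every nonzero element of $\hW$ has a least exponent.

An \emph{operator} is an expression $\Theta P$. Its dilogarithm part $\Theta$
lies in $\hW$. Its monomial part $P$ is a transformation
$f(u)\mapsto T(\lambda)f(Mu)$, with $M$ a matrix, that normalizes $\cW$; here
$w_k=-\hbar\gamma_k\partial/\partial u_k$. Such a $P$ is determined by the
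action of $\Ad P$ on the $u_k,w_k$, and $\Ad T(\lambda)(w_k)=w_k+\lambda_k$.
The product $\Theta P\cdot\Theta'P'=\Theta\,\Ad P(\Theta')\,PP'$ is defined
whenever the linear part of $\Ad P$ takes the positive elements for the ranking
of $\Theta'$ to those for the ranking of $\Theta$.

\subsection{Quantum dilogarithm}
Let $[n]=(q^n-q^{-n})/(q-q^{-1})$, and let $\qb nk$ be the associated binomial
coefficient. The series
\begin{equation}\label{Psi}
\Psi_q(U)=\sum_{n\ge0}\frac{(-qU)^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}
\end{equation}
satisfies $\Psi_q(q^2U)=(1+qU)\Psi_q(U)$ and
$\Psi_{q^{-1}}(U)=\Psi_q(U)^{-1}$. We use the standard identities
\begin{align}
&\Psi_q(q^nU)\Psi_q(q^{-n}U)^{-1}=\textstyle\sum_{k\ge0}\qb nkU^k
&&(n\in\Z),\label{binom}\\
&\Ad\bigl(\Psi_q(\e^\alpha)^{\pm1}\bigr)(\e^\beta)
=\textstyle\sum_{k=0}^n\qb nk\e^{\beta+k\alpha}
&&(\omega(\alpha,\beta)=\pm2n,\ n\ge0),\label{conj}\\
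&\Psi_q(U+V)=\Psi_q(V)\Psi_q(U)&&(UV=q^2VU),\label{sum}\\
&\Psi_q(\e^\alpha)\Psi_q(\e^\beta)
=\Psi_q(\e^\beta)\Psi_q(\e^{\alpha+\beta})\Psi_q(\e^\alpha)
&&(\omega(\alpha,\beta)=2),\label{pent}\\
&\Psi_q(\e^\alpha+\e^\beta)
=\Psi_q(\e^\beta)\Psi_{q^2}(\e^{\alpha+\beta})\Psi_q(\e^\alpha)
&&(\omega(\alpha,\beta)=4),\label{hex}
\end{align}
and their versions with $(q,\omega)$ replaced by $(q^d,\omega/d)$.
To verify \eqref{hex}, multiply $\e^\alpha,\e^\beta$ by a scalar $t$;
both sides then solve $f(q^2t)=(1+qt(\e^\alpha+\e^\beta))f(t)$, $f(0)=1$.

\subsection{$L$-operators}
Let $a_{ij}=\langle h_i,\alpha_j\rangle$ be a symmetrizable generalized Cartan
matrix, with linearly independent $\alpha_i$ and linearly independent $h_i$.
Put $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $d_i\in\Z_{>0}$, and $q_i=q^{d_i}$.
Let $E_i^{(n)},F_i^{(n)}$ be the divided powers in $U_q(\mathfrak g)$
\cite{Lu}, and let $U^+$ be the subalgebra generated by the $E_i$. Define
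\begin{gather*}
\bE_i(X)=\sum_{n\ge0}q_i^{n(n-1)/2}X^nE_i^{(n)},\qquad
\bF_i(Y)=\sum_{n\ge0}q_i^{-n(n-1)/2}Y^nF_i^{(n)},\\
\bL_i(u,w)=\bE_i(\e^{u+w})\,\e^{wh_i}\,\bF_i(\e^{u+w}),\qquad [u,w]=\hbar d_i.
\end{gather*}
This is a specialization of the universal $T$-matrix of $SL_2$
(cf.~\cite{FrG}). On an integrable module it is an invertible column-finite
matrix over the algebra generated by $\e^{\pm u},\e^{\pm w}$.
On an $\alpha_i$-string of dimension two it equals
\begin{equation}\label{G}
G=\begin{pmatrix}\e^w+\e^{2u+w}&q_i^{-1/2}\e^u\\
q_i^{1/2}\e^u&\e^{-w}\end{pmatrix}.
\end{equation}
From $\e^{wh_i}\e^u=q_i^{-h_i}\e^u\e^{wh_i}$ and \eqref{sum} one gets
\begin{equation}\label{gl}
\Delta(\bL_i)=(\bL_i\otimes1)(1\otimes\bL_i)
\end{equation}
for the coproduct $\Delta E_i=E_i\otimes1+q_i^{-h_i}\otimes E_i$,
$\Delta F_i=F_i\otimes q_i^{h_i}+1\otimes F_i$.
For a word $\bi=(i_1,\dots,i_N)$ we take $\gamma_k=d_{i_k}$ and put
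\[
\bL_\bi=\bL_{i_1}(u_1,w_1)\cdots\bL_{i_N}(u_N,w_N).
\]

\section{$R$- and $K$-operators from $L$-operators}\label{s:op}

\subsection{Gauss decomposition}
For a word $\bi$ put $H=\sum_kw_kh_{i_k}$ and
\begin{equation}\label{xy}
x_k=u_k+w_k+\sum_{l<k}a_{i_li_k}w_l,\qquad
y_k=u_k+w_k+\sum_{l>k}a_{i_li_k}w_l .
\end{equation}
Every $x_k$ commutes with every $y_l$, and
\begin{equation}\label{xx}
\omega(x_k,x_l)=-\omega(y_k,y_l)=(\alpha_{i_k},\alpha_{i_l})\qquad(k<l).
\end{equation}
For $k<l$ with $i_k=i_l$ put
$z_{kl}=u_k+u_l+w_k+w_l+\sum_{k<n<l}a_{i_ni_k}w_n$. Then
\begin{equation}\label{zy}
z_{kl}=2u_k-(x_k-x_l),\qquad y_k-y_l=2(u_k-u_l)-(x_k-x_l).
\end{equation}
Let $S_\bi$ be the product of the $\Psi_{q_{i_k}}(\e^{z_{kl}})^{-1}$ over these
pairs, with $l-k$ weakly increasing from left to right. It lies in $\hW$ for
every ranking.

\begin{proposition}\label{pr:gauss}
We have $\bL_\bi=S_\bi\,\bG_\bi\,S_\bi^{-1}$, where
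\[
\bG_\bi=\bE_{i_1}(\e^{x_1})\cdots\bE_{i_N}(\e^{x_N})\;\e^H\;
\bF_{i_1}(\e^{y_1})\cdots\bF_{i_N}(\e^{y_N}).
\]
\end{proposition}

\begin{proof}
We first show that, for commuting $X$ and $Y$,
\begin{equation}\label{swap}
\Psi_{q_i}(XYq_i^{h_i})\,\bF_i(Y)\bE_i(X)
=\bE_i(X)\bF_i(Y)\,\Psi_{q_i}(XYq_i^{-h_i}).
\end{equation}
Drop the index $i$. On vectors of $h$-weight $n$ one has
$E^{(a)}F^{(b)}=\sum_k\qb{n+a-b}{k}F^{(b-k)}E^{(a-k)}$ \cite[23.1.3]{Lu}.
So the block of $\bE(X)\bF(Y)$ from weight $n$ to weight $n'$ is that of
$\bF(Y)\bE(X)$ times $\sum_k\qb{(n+n')/2}{k}(q^{(n'-n)/2}XY)^k$.
By \eqref{binom} this factor is $\Psi_q(q^{n'}XY)/\Psi_q(q^{-n}XY)$, which
proves \eqref{swap}.

Let $(\phi,\tau)$ and $(\bar\phi,\bar\tau)$ be mutually commuting canonical
pairs with commutators $\hbar d_i$ and $\hbar d_j$. Put
$\bB_i(\phi,\tau)=\bE_i(\e^\phi)\e^{\tau h_i}$ and
$\bar\bB_j(\bar\phi,\bar\tau)=\e^{\bar\tau h_j}\bF_j(\e^{\bar\phi})$. Then
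\begin{equation}\label{BB}
\bar\bB_j(\bar\phi,\bar\tau)\,\bB_i(\phi,\tau)
=\Ad\bigl(\Psi_{q_i}(\e^{\phi+\bar\phi})^{-\delta_{ij}}\bigr)
\bigl(\bB_i(\phi+a_{ji}\bar\tau,\tau)\,
\bar\bB_j(\bar\phi+a_{ij}\tau,\bar\tau)\bigr).
\end{equation}
Indeed, the last product equals
$\e^{\bar\tau h_j}\bE_i(\e^\phi)\bF_j(\e^{\bar\phi})\e^{\tau h_i}$. This
settles $i\ne j$. For $i=j$ use \eqref{swap}, noting that
$Z=\e^{\phi+\bar\phi}$ satisfies
$Z\e^{\bar\tau h_i}=\e^{\bar\tau h_i}Zq_i^{h_i}$ and
$Zq_i^{-h_i}\e^{\tau h_i}=\e^{\tau h_i}Z$.
The two pairs on the right of \eqref{BB} are again mutually commuting canonical
pairs, since $d_ia_{ij}=d_ja_{ji}$. Hence \eqref{BB} can be iterated in a longer
product, the dilogarithm commuting each time with all the other factors.

Start from
$\prod_k\bB_{i_k}(\phi_k,\tau_k)\bar\bB_{i_k}(\bar\phi_k,\bar\tau_k)$ with $2N$
independent pairs. Move the $k$th barred factor past the $l$th unbarred one for
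all $k<l$, in order of increasing $l-k$. When they meet, their first arguments
are $\bar\phi_k+\sum_{k<n<l}a_{i_ni_k}\tau_n$ and
$\phi_l+\sum_{k<n<l}a_{i_ni_l}\bar\tau_n$. Finally collect the Cartan factors
in the middle. We obtain an identity of power series in the
$\e^{\phi_k},\e^{\bar\phi_k}$ in which $\tau_k,\bar\tau_k$ occur only through
$\tau_k+\bar\tau_k$. The substitution $\phi_k,\bar\phi_k\mapsto u_k+w_k$,
$\tau_k+\bar\tau_k\mapsto w_k$ preserves commutators and gives the assertion.
\end{proof}

The next lemma is a form of Berenstein's description of the Feigin homomorphism
\cite{Be}. We include the short proof.

\begin{lemma}\label{le:feigin}
Let $\bi$ be a word, and let $X_1,\dots,X_N$ be elements of an algebra with
$X_kX_l=q^{(\alpha_{i_k},\alpha_{i_l})}X_lX_k$ for $k<l$. Then
$\bE=\bE_{i_1}(X_1)\cdots\bE_{i_N}(X_N)$ depends on $\bi$ and the $X_k$ only
through the sums $\sigma_j=\sum_{k:\,i_k=j}X_k$. The same holds with
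$(\bE_i,q)$ replaced by $(\bF_i,q^{-1})$.
\end{lemma}

\begin{proof}
There are linear maps $\mathsf d_j$ on $U^+$ with
$\mathsf d_j(E_i)=\delta_{ij}$ and
$\mathsf d_j(ab)=\mathsf d_j(a)b+q^{-(\alpha_j,\mathrm{wt}\,a)}a\,\mathsf d_j(b)$,
and their common kernel is $\C$ (\cite[1.2.13, 1.2.15]{Lu} with $v=q^{-1}$).
One has $\mathsf d_j\bE_i(X)=\delta_{ij}X\bE_i(X)$, and therefore
$\mathsf d_j\bE=\sigma_j\bE$. These equations determine $\bE$ degree by degree.
The second statement follows by $q\to q^{-1}$.
\end{proof}

\subsection{Monomial part}
Fix $i\ne j$ such that $s_is_j$ has order $m\in\{3,4,6\}$. In this section
$(r,r')=(-a_{ji},-a_{ij})$. Rescaling $\hbar$, we assume $(d_i,d_j)=(r,r')$.
Let $\bi=(i,j,i,\dots)$ and $\bi'=(j,i,j,\dots)$ have length $m$, and let
$i^*$ be the last letter of $\bi'$. The letters of $\bi'$ carry the sites in
reverse order, $(u'_k,w'_k)=(u_{m+1-k},w_{m+1-k})$, and $x'_k,y'_k,H'$ refer
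to $\bi'$. Put
\begin{equation}\label{p}
(p_2,\dots,p_m)=(1,-1),\quad(r,0,-r),\quad(r,1,0,-1,-r)\qquad(m=3,4,6),
\end{equation}
and let $p'_k=p_kd_{i_k}/d_i$, which is \eqref{p} with $r'$ in place of $r$.
Let $\rho$ be the permutation $k\leftrightarrow m+2-k$ of the sites
$2,\dots,m$, and set $P=\exp(-\frac{w_1}{\hbar d_i}\sum_{k>1}p_ku_k)\rho$.
Then $\eta=\Ad P$ is given, for $k>1$, by
\begin{equation}\label{eta}
u'_{k-1}\mapsto u_k,\quad w'_{k-1}\mapsto w_k-p'_kw_1,\qquad
u'_m\mapsto u_1+\sum_{l>1}p_lu_l,\quad w'_m\mapsto w_1 .
\end{equation}

\begin{lemma}\label{le:eta}
We have $\eta(H')=H$, $\eta(x'_{k-1})=x_k$ for $k>1$, and
$\eta(x'_m)=x_*:=x_1+\sum_{k>1}p_kx_k$. The same holds with $y$ in place of
$x$. If $\bi$ is a block of consecutive letters in a longer word, the formulas
remain true for the $x$'s of that word, and $\eta$ matches the $x$'s outside
the block.
\end{lemma}

\begin{proof}
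From \eqref{p} one checks that, for $k>1$,
\[
p'_k+\sum_{1<l<k}a_{i_li_k}p'_l=-a_{ii_k},\qquad
p'_k+\sum_{l>k}a_{i_li_k}p'_l=a_{i^*i_k},\qquad
\sum_{l>1}p'_lh_{i_l}=h_{i^*}-h_i .
\]
These give the coefficients of $w_1$ in $\eta(x'_{k-1})=x_k$,
$\eta(y'_{k-1})=y_k$ and $\eta(H')=H$; the other coefficients agree trivially.
The same three identities hold for $p$ and the transposed Cartan matrix.
The first two of these give the coefficients of $w_k$, $k>1$, in
$\eta(y'_m)=y_*$ and $\eta(x'_m)=x_*$. The coefficient of $w_1$ is $1$ on both
sides of the former, and $a_{ii^*}-1$ on both sides of the latter by the two
versions of the third identity.

In a longer word, the letters to the left of the block add to $x_k$ a term
linear in $\alpha_{i_k}$, and $\alpha_{i^*}=\alpha_i+\sum p_l\alpha_{i_l}$.
The $x$'s to the right depend on the block only through $H$.
\end{proof}

\subsection{Dilogarithm part}
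Put $\xi_k=x_k-x_{k+2}$ and
\begin{equation}\label{b}
b=\e^{\xi_1}\quad(m=3),\qquad
b=\sum_{k=0}^r\qb rk\e^{\xi_1+k\xi_2}\quad(m=4).
\end{equation}
For $m=6$ the element $b$ is given in \eqref{b6}. Let $\bar b$ be obtained from
$b$ by replacing $x$ with $y$. The relations below resemble those of the
generators in Ip's parabolic positive representations \cite{Ip}.

\begin{lemma}\label{le:b}
Let $\sigma^0_l=\sum_{k>1,\,i_k=l}\e^{x_k}$ for $l=i,j$. Then
\[
b\,\e^{x_1}=q_i^2\e^{x_1}b,\qquad \e^{x_*}b=q_i^2b\,\e^{x_*},\qquad
[b,\sigma_l^0]=(q_i-q_i^{-1})(\delta_{li}\e^{x_1}-\delta_{li^*}\e^{x_*}).
\]
\end{lemma}

\begin{proof}
We use $[\e^\alpha,\e^\beta]=(q-q^{-1})[\omega(\alpha,\beta)/2]\e^{\alpha+\beta}$.
By \eqref{xx},
\begin{equation}\label{xix}
\omega(\xi_k,x_k)=\omega(\xi_k,x_{k+2})=2d_{i_k},\qquad
\omega(\xi_k,x_{k+1})=-2rr',
\end{equation}
and $\xi_k$ commutes with the other $x_l$. Hence
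$\omega(\xi_k,x_1)=-\omega(\xi_k,x_*)=2d_i\delta_{k1}$, which gives the first
two relations. For $m=3$ the third follows from $x_1=x_3+\xi_1$ and
$x_*=x_2+\xi_1$.

For $m=4$ the values of $\frac12\omega(\xi_1+k\xi_2,x_n)$ for $n=2,3,4$ are
$r'(k-r)$, $r-2k$, $r'k$. Omit the factor $q-q^{-1}$. The coefficient of
$\e^{x_4+\xi_1+k\xi_2}$ in $[b,\sigma_j^0]$ is
$\qb rk[r'k]+\qb r{k-1}[r'(k-1-r)]=0$. That of $\e^{x_1+k\xi_2}$ in
$[b,\sigma_i^0]$ is $\qb rk[r-2k]=[r](\delta_{k0}-\delta_{kr})$, as required.
For $m=6$ see Appendix~\ref{app}.
\end{proof}

Define
\begin{equation}\label{X}
X^{ij}=S_\bi\,\Psi_{q_i}(\bar b)^{-1}\Psi_{q_i}(b)\,P\,S_{\bi'}^{-1}.
\end{equation}
Every exponent of $b$ and $\bar b$ contains $u_1$ with coefficient $1$.
So $X^{ij}$ is an operator for any ranking in which site $1$ is the highest.
Its dilogarithm part is $1$ plus terms with positive exponents.

\begin{theorem}\label{th:int}
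On every integrable module, $\bL_\bi\,X^{ij}=X^{ij}\,\bL_{\bi'}$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:b} gives
$[b^n,\sigma_l^0]=-q_i^{-1}(1-q_i^{2n})
(\delta_{li}\e^{x_1}b^{n-1}-\delta_{li^*}b^{n-1}\e^{x_*})$. By \eqref{Psi},
\[
\Psi_{q_i}(b)\,(\sigma_l^0+\delta_{li^*}\e^{x_*})
=(\sigma_l^0+\delta_{li}\e^{x_1})\,\Psi_{q_i}(b).
\]
By \eqref{xx}, replacing $x$ with $y$ amounts to $q\to q^{-1}$. Thus
$\Psi_{q_i}(\bar b)^{-1}$ satisfies the same relation with the $y$'s.
Let $\vartheta=\Ad(\Psi_{q_i}(\bar b)^{-1}\Psi_{q_i}(b)P)$. Since the $x$'s
commute with the $y$'s, Lemma~\ref{le:eta} shows that $\vartheta$ sends
$\sum_{i'_k=l}\e^{x'_k}$ to $\sum_{i_k=l}\e^{x_k}$, and likewise for $y$.
Also $\vartheta(\e^{H'})=\e^H$, because $u_k-u_{k+2}$ commutes with $H$.
Lemma~\ref{le:feigin} now gives $\vartheta(\bG_{\bi'})=\bG_\bi$, and
Proposition~\ref{pr:gauss} finishes the proof.
\end{proof}

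\subsection{Explicit formulas}\label{ss:ef}
For $m=3$ and $W=w_1-w_2+w_3$ we have $z_{13}=u_1+u_3+W$,
$\xi_1=u_1-u_3-W$ and $\eta(z'_{13})=\xi_1+2u_2$. So \eqref{X} is the operator
$R_{123}$ of \eqref{R}, after undoing the rescaling of $\hbar$.

For $m=4$ we have $(\xi_1,\xi_2)=(\xi,\zeta)$, $z_{13}=\bar\xi+2u_3$,
$z_{24}=\eta(z'_{13})=\bar\zeta+2u_4$ and $\eta(z'_{24})=\xi+r\zeta+2u_3$.
Since $\omega(\zeta,\xi)=\omega(\bar\xi,\bar\zeta)=4$, \eqref{conj} gives
\[
\Psi_{q^r}(b)=\psi'(\zeta)\psi(\xi)\psi'(\zeta)^{-1},\qquad
\Psi_{q^r}(\bar b)^{-1}=\psi'(\bar\zeta)^{-1}\psi(\bar\xi)^{-1}\psi'(\bar\zeta).
\]
So \eqref{X} is the operator $K_{1234}$ of \eqref{K}. By \eqref{conj} and
\eqref{hex} we can also write
\[
\Psi_{q^r}(\bar b)^{-1}=
\begin{cases}
\psi(\bar\xi)^{-1}\psi'(2\bar\xi+\bar\zeta)^{-1}\psi(\bar\xi+\bar\zeta)^{-1}
&(r=1),\\
\psi(\bar\xi)^{-1}\psi'(\bar\xi+\bar\zeta)^{-1}\psi(\bar\xi+2\bar\zeta)^{-1}
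&(r=2).
\end{cases}
\]
As $\bar\xi,\bar\zeta$ commute with $\xi,\zeta$, we can now compare with the
operators $K_{-+}$ in \cite[App.~B]{IK} factor by factor, setting all
parameters there to zero. For $r=1$, \eqref{K} is the operator of type
$\rho_{24}$. For $r=2$ it is the operator of type $\rho_{13}$ with the sites
relabeled by $k\mapsto5-k$.

\section{Tetrahedron and 3D reflection equations for arbitrary Weyl groups}
\label{s:weyl}

\subsection{Uniqueness of intertwiners}

\begin{lemma}\label{le:schur}
Let $\bi$ be a reduced word, $0\ne\Theta\in\hW$, and let $\eta$ be an
automorphism of $\Gamma$ preserving $\omega$. Suppose that
$\Theta\,\eta(\bL_\bi)=\bL_\bi\,\Theta$ on all irreducible integrable highest
and lowest weight modules. Then $\eta=\mathrm{id}$ and $\Theta\in\C$.
\end{lemma}

\begin{proof}
Consider the subalgebra $\mathcal A=\{f\in\cW\mid\Theta\,\eta(f)=f\Theta\}$.
Comparing least exponents, we see that $\e^\alpha\in\mathcal A$ if and only if
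$\eta(\alpha)=\alpha$ and $\alpha$ commutes with all exponents of $\Theta$.
These $\alpha$ form a subgroup $\Gamma_0$ with $\Gamma/\Gamma_0$ torsion free.
It suffices to show that $\Gamma_0=\Gamma$.

Let $\bL^{(k)}$ be the product of the factors of $\bL_\bi$ from the $k$th on.
Take a regular dominant weight $\Lambda$, and extremal vectors
$v_k\in V(\Lambda)$ of weight $s_{i_k}\cdots s_{i_N}\Lambda$ for
$1\le k\le N+1$. Put $i=i_k$. Since $\bi$ is reduced, $E_iv_{k+1}=0=F_iv_k$, and
we may take $v_k=F_i^{(n)}v_{k+1}$ with $n>0$. Hence $U^+v_k$ contains
$v_{k+1}$ and is stable under $F_i$. By descending induction,
$\bL^{(k)}v_{N+1}\in U^+v_k\otimes\cW$ for all $k$.

The only weight vectors in $U^+v_{k+1}$ with weight in
$\mathrm{wt}\,v_{k+1}+\Z\alpha_i$ are the multiples of $v_{k+1}$.
Let $f$ be the coefficient of $v_{k+1}$ in $\bL^{(k+1)}v_{N+1}$.
Then the coefficients of $F_i^{(n)}v_{k+1}$ and $F_i^{(n-1)}v_{k+1}$ in
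$\bL^{(k)}v_{N+1}$ are
\begin{equation}\label{ext}
c_0\,\e^{nu_k}f,\qquad
\bigl(c_1\e^{(n-1)u_k+w_k}+c_2\e^{(n+1)u_k+w_k}\bigr)f
\qquad(c_0c_1c_2\ne0).
\end{equation}
By the first formula and descending induction, $f$ is a nonzero multiple of a
monomial. The same argument in the module of lowest weight $-\Lambda$ produces
matrix elements of $\bL^{(k)}$ that are nonzero multiples of $\e^{nu_k}f'$ and
$\e^{-nw_k}f'$, for a monomial $f'$.

Now assume $u_l,w_l\in\Gamma_0$ for all $l<k$. Then the inverses of the first
$k-1$ factors of $\bL_\bi$ have entries in $\mathcal A$, and so does
$\bL^{(k)}$. The last two matrix elements give $u_k+w_k\in\Gamma_0$. The ratio
of the two elements \eqref{ext} then gives $w_k-u_k\in\Gamma_0$. Hence
$u_k,w_k\in\Gamma_0$, and we conclude by induction on $k$.
\end{proof}

\subsection{Well-definedness of the products}
Label the $k$th letter of a reduced word by the root
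$s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and take these roots as the sites.
A braid move reverses the order of the sites in its block, as in \S\ref{s:op}.
Thus all reduced words of one element share the same algebra $\cW$.
A move $ij\to ji$ with $a_{ij}=0$ does not change $\bL_\bi$. We attach the
operator $1$ to it and keep the ranking of the sites.

Call a ranking of a reduced word \emph{admissible} if deleting the letters one
by one, from the highest to the lowest, always leaves a reduced word.
The ranking from left to right is an example. The successive subwords define a
maximal chain in the Bruhat order. The word and this chain determine the
ranking, since deleting different letters of a reduced word gives different
elements.

\begin{lemma}\label{le:chain}
For an admissible ranking, the highest letter in the block of a braid move is
at one end of the block. Give its rank to the letter at the opposite end of the
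new block, and give the remaining letters, read from left to right, the ranks
of the remaining old letters. The new ranking is admissible and has the same
chain.
\end{lemma}

\begin{proof}
When the highest letter of the block is deleted, the rest of the block is still
present. Were it an interior letter, two equal letters would become adjacent.
Before this deletion the old and new subwords differ by a braid move, and after
it they coincide.
\end{proof}

To a move $(i,j,i,\dots)\to(j,i,j,\dots)$ of length $m\ge3$ we attach $X^{ij}$
if the highest letter is at the left end. If it is at the right end, we attach
$(X^{ji})^{-1}$, the inverse of the operator of the reverse move.
By \eqref{eta}, $\eta$ sends the $u$ of each rank to the $u$ of the same rank
plus $u$'s of lower rank. So it maps the new positive elements onto the old
ones. Consequently the product of the operators along any sequence of moves,
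taken from left to right, is well defined.

\subsection{Independence of the sequence of moves}

\begin{theorem}\label{th:path}
Let $\bi,\mathbf j$ be reduced words of the same element in the Weyl group of a
symmetrizable generalized Cartan matrix, and fix an admissible ranking of
$\bi$. Then the product of the operators along a sequence of braid moves from
$\bi$ to $\mathbf j$ is independent of the sequence.
\end{theorem}

\begin{proof}
Let $Z_1,Z_2$ be two such products. By Lemma~\ref{le:chain} they end with the
same ranking of $\mathbf j$, so $Z_1Z_2^{-1}=\Theta P$ is defined. The series
$\Theta$ has constant term $1$, and $\Ad P$ is linear.
By Theorem~\ref{th:int}, $\Theta P$ commutes with $\bL_\bi$.
Lemma~\ref{le:schur} gives $\Theta=1$ and $P=1$.
\end{proof}

For a general Weyl group, the ranking decides whether $X^{ij}$ or
$(X^{ji})^{-1}$ occurs at a given place. For $B_3$ and $C_3$ we can avoid
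inverses altogether.

\begin{proposition}\label{pr:const}
The operators \eqref{R}, \eqref{K} satisfy \eqref{3dre} in both types B and C.
\end{proposition}

\begin{proof}
Take $C_3$ or $B_3$, with $(d_1,d_2,d_3)=(r,r,r')$, and the word $123123123$
with sites $1,\dots,9$. Up to commutation moves, the two sides of \eqref{3dre}
rearrange the sites as
\begin{align*}
123456789&\to421356789\to426531789\to426538719\to468523791\\
&\to468597321\to986457321\to987654321,\\
123456789&\to123754689\to123759864\to197325864\to197385264\\
&\to987135624\to987653124\to987654321.
\end{align*}
The ranking $1\succ2\succ4\succ3\succ5\succ\dots\succ9$ is admissible, because
it runs from left to right after one commutation move. The permutations $\rho$
of the seven operators preserve the sets $\{1\}$ and $\{2,4\}$. Hence at every
step site $1$ is the highest and sites $2,4$ come next. So the first index of
each factor, which is the left end of its block, is the highest in the block.
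Apply Theorem~\ref{th:path}.
\end{proof}

\section{3D reflection equation with parameters}\label{s:main}

\subsection{Main result: the range of the external fields}

\begin{theorem}\label{th:main}
In types B and C, the operators \eqref{dress} satisfy \eqref{3dre} if
\eqref{cond} holds for some $\kappa$. If they satisfy \eqref{3dre}, then
\eqref{cond} holds modulo $2\pi\sqrt{-1}\,\Z$ for some $\kappa$.
\end{theorem}

\begin{proof}
Put $\ell^s=\lambda^s+\sum_{t<s}\nu^t$ and
$\bar\ell^s=\lambda^s+\sum_{t>s}\nu^t$. After cancelling $T(\sum_t\nu^t)$ on the
right, the equation reads
\begin{equation}\label{tw}
\overrightarrow{\prod_s}\ \Ad T(\ell^s)(X_s)
=\overleftarrow{\prod_s}\ \Ad T(\bar\ell^s)(X_s).
\end{equation}
The $w$-parts of the exponents in $X_s$, and the differences $\eta(w_k)-w_k$,
are integer combinations of the components of $\partial_s(w_1,\dots,w_9)$.
So $\Ad T(\lambda)(X_s)$ depends only on $\partial_s\lambda$. Under
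\eqref{cond}, equation \eqref{tw} is therefore Proposition~\ref{pr:const}
conjugated by $T(\kappa)$.

Conversely, assume \eqref{tw} and move all monomial parts to the right.

\emph{Step 1: a smaller identity.}
Let $x_1,\dots,x_9$ be given by \eqref{xy} for the initial word. Together with
the $u_k$ they form a basis of $\Gamma$. Define a grading by $\deg x_k=0$, with
$\deg u_k>0$ decreasing sufficiently fast along the ranking.
By Lemma~\ref{le:eta}, all exponents coming from the elements $b$ have degree
zero. By \eqref{zy}, those coming from $\bar b$, $S_\bi$ and $S_{\bi'}$ have
positive degree. In degree zero, only the factors $\Psi_{q^r}(b)$ remain.

By Lemma~\ref{le:eta}, $R_{ijk}$ contributes $\psi(x_i-x_k)$ and then replaces
the current values $(x_i,x_j,x_k)$ by $(x_i+x_j-x_k,x_k,x_j)$. Similarly
$K_{ijkl}$ contributes $\psi(x_i-x_k;x_j-x_l)$, where
\[
\psi(\alpha;\beta)=\Psi_{q^r}\Bigl(\sum_{n=0}^r\qb rn\e^{\alpha+n\beta}\Bigr),
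\]
and replaces $(x_i,x_j,x_k,x_l)$ by $(x_i+r(x_j-x_l),x_l,x_k,x_j)$. Put
\[
(A,B,C,D,E,F)=(x_1-x_4,\,x_4-x_7,\,x_2-x_5,\,x_5-x_8,\,x_3-x_6,\,x_6-x_9)
\]
and $V=C+D+rE$. Without fields, the identity in degree zero is
\begin{equation}\label{face}
\begin{split}
&\psi(A)\,\psi(A+C;E)\,\psi(A+V)\,\psi(B)\,\psi(B+D;F)\,\psi(C;E)\,\psi(V)\\
&=\psi(B)\,\psi(B+D;F)\,\psi(C;E)\,\psi(V)\,\psi(A+B)\,\psi(A+B+D;F)\,\psi(A),
\end{split}
\end{equation}
and it holds by Proposition~\ref{pr:const}. Equation \eqref{tw} gives
\eqref{face} with each of the twenty displayed linear forms shifted by a
constant. We call the exponentials of these constants \emph{multipliers}.

\emph{Step 2: seventeen multipliers.}
The $w$-parts of $A,\dots,F$ are linearly independent. Conjugating \eqref{tw} by
a suitable $T(\kappa)^{-1}$, we may assume that the six multipliers in
$\psi(A)$, $\psi(B)$, $\psi(B+D;F)$ and $\psi(C;E)$ on the left are $1$.
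Compare the coefficients of $\e^\alpha$ successively for
\begin{gather*}
\alpha=A,\quad B,\quad C,\quad B+D,\quad C+E,\quad B+D+F,\\
A+B,\quad A+C,\quad A+C+E,\quad A+B+D,\quad A+B+D+F.
\end{gather*}
Each comparison involves exactly one new multiplier, linearly and with a
nonzero coefficient. By \eqref{face} the value $1$ solves it. So these eleven
multipliers are $1$.

\emph{Step 3: the last three multipliers.}
These belong to $\psi(A+V)$ and the two factors $\psi(V)$. The coefficients of
$\e^V$ and $\e^{A+V}$ show that they have a common value $t$. The coefficient
of $\e^{A+B+C+V}$ in the difference of the two sides has the form $c_0+c_1t$,
since $D$ occurs once in this exponent. By \eqref{face}, $c_0+c_1=0$.
A term involving $t$ uses up all of $D$ and $E$. Hence $c_1$ is the coefficient
of $\e^{A+B+C+V}$ in
\[
\psi(A)\psi(A+C)\psi(A+V)\psi(B)\psi(C)\psi(V)
-\psi(B)\psi(C)\psi(V)\psi(A+B)\psi(A).
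\]
By \eqref{xx}, $\omega(B,V)=0$ and
\[
\omega(A,B)=\omega(B,C)=\omega(C,A)=\omega(V,A)=\omega(V,C)=2r.
\]
Put $U=A+B+V$. In the first product, apply \eqref{pent} to the pairs $(A+V,B)$
and $(A,B)$. In the second, apply it to $(V,A+B)$, $(V,A)$ and $(C,A)$.
The difference becomes
\[
\psi(B)\psi(A+B)\psi(A)\psi(A+C)\,
\bigl(\psi(U)\psi(C)-\psi(C)\psi(U)\bigr)\,\psi(A+V)\psi(V).
\]
Since $\omega(U,C)=2r\ne0$, we get $c_1\ne0$. Therefore $t=1$.

\emph{Step 4: conclusion.}
All multipliers are now $1$. For the first factor on the left this says that
$\partial_s(\ell^s-\kappa)\equiv0$ modulo $2\pi\sqrt{-1}\,\Z$. The monomial part
of this factor then acts on $\cW$ as it does without fields. So the same
conclusion follows for the second factor, and so on. The right hand side is
treated in the same way.
\end{proof}

If monomial parts are regarded only as automorphisms of $\cW$, the same proof
shows that \eqref{cond} modulo $2\pi\sqrt{-1}\,\Z$ is necessary and sufficient.

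\subsection{Number of parameters and the solution of Inoue and Kuniba}
\label{ss:count}
Let $\delta^s$ be the restriction of $\sum_{t<s}\nu^t-\sum_{t>s}\nu^t$ to $s$.
Condition \eqref{cond} requires the ten equations
\begin{equation}\label{ten}
\partial_s\delta^s=0\qquad\text{for all }s.
\end{equation}
Given these and any $\kappa$, it fixes $\partial_s\lambda^s$ and hence
$\widetilde X_s$. Changing $\kappa$ amounts to a shift of the $w_k$.

The equations \eqref{ten} are independent. Those for $s=124,178,258,457$ can be
solved for $\nu_1^{178},\nu_1^{124},\nu_2^{124},\nu_4^{124}$ respectively, and
the other six for the six components of the $\nu^s$ at the sites $3,6,9$.
As the $\nu^s$ have $24$ components, \emph{$14$ free parameters remain}.

Let $a_k,\dots,e_k$ be the parameters of \cite{IK}, subject to the constraints
of its main theorem, and put
$\theta_{kl}=\frac12(b_k-d_k)-\frac12(b_l-d_l)$. Pass to the canonical
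variables $u_k+e_k/2$ and $w_k+c_k$. Then, up to scalar factors, the operators
of \cite{IK} are \eqref{dress} for $r=1$, with $\lambda^s=\nu^s/2$ and
\begin{equation}\label{nuIK}
\nu^{ijk}=(\theta_{kj},\theta_{ik},\theta_{ji}),\qquad
\nu^{ijkl}=(\theta_{lj},2\theta_{ik},\theta_{jl},2\theta_{ki}).
\end{equation}
Indeed, by \S\ref{ss:ef} and the formulas of \cite[\S\S4, 5]{IK}, both families
arise from \eqref{R}, \eqref{K} by the following changes.\footnote{We use the
form of $R$ in \cite[\S4]{IK} with the monomial part on the right. In the form
with the monomial part in the middle, the signs of the $w$'s in the last
dilogarithm should be reversed.}
In the dilogarithms, $w_i-w_j+w_k$ is shifted by $\theta_{ki}$ and
$w_j-2w_k+w_l$ by $\theta_{lj}$. The images of the $w$'s under the monomial
part are shifted by $(\theta_{kj},0,\theta_{jk})$ for $R$ and by
$(\theta_{lj},\theta_{lj},\theta_{jl},\theta_{jl})$ for $K$.
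Scalar factors do not affect \eqref{3dre}.

For \eqref{nuIK} one finds
\begin{align*}
\delta^{124}&=(\theta_{36}+\theta_{78},\ \theta_{58}+\theta_{39},\ \theta_{69}+\theta_{57}),\\
\delta^{1356}&=(\theta_{42}+\theta_{78},\ 2\theta_{72},\ \theta_{82}+\theta_{74},\ 2\theta_{84}),\\
\delta^{178}&=(\theta_{42}+\theta_{63},\ \theta_{93}+\theta_{45},\ \theta_{25}+\theta_{96}),\\
\delta^{258}&=(\theta_{14}+\theta_{39},\ \theta_{36}+\theta_{74},\ \theta_{71}+\theta_{96}),\\
\delta^{2379}&=(\theta_{14}+\theta_{85},\ 2\theta_{15},\ \theta_{18}+\theta_{45},\ 2\theta_{48}),\\
\delta^{4689}&=(\theta_{21}+\theta_{57},\ 2\theta_{51},\ \theta_{71}+\theta_{52},\ 2\theta_{72}),\\
\delta^{457}&=(\theta_{21}+\theta_{96},\ \theta_{36}+\theta_{28},\ \theta_{18}+\theta_{39}).
\end{align*}
These satisfy \eqref{ten}, so \eqref{cond} holds with
$\kappa=\frac12\sum_t\nu^t$. This recovers \cite[Th.~6.6]{IK}. The fields
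\eqref{nuIK} involve only differences within $\{1,2,4,5,7,8\}$ and within
$\{3,6,9\}$, so they form a space of dimension $5+2=7$.

\begin{remark}
Equation \eqref{3dre} has a further elementary symmetry. If a site $k$ occurs in
three factors, we may multiply them on both sides by $g$, $g^{-1}$, $g$
respectively, where $g=\e^{tu_k}$. This accounts for the six-dimensional kernel
of $(\nu^s)\mapsto(\delta^s)$. Modulo this symmetry as well, our family has $8$
parameters and that of \cite{IK} has $5$. Indeed, the $\delta^s$ above vanish
exactly when $\theta_{15}=\theta_{27}=\theta_{48}=0$, $\theta_{36}=\theta_{42}$
and $\theta_{96}=\theta_{12}$.
\end{remark}

\section{Reduction to the $K$-operators on Fock spaces}\label{s:red}

In this section $K=K_{1234}=X^{ij}$ with $m=4$, and $P$ is its monomial part.

\subsection{Quantized reflection equation}
Realize the four-dimensional module of $U_q(B_2)=U_q(C_2)$ on
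$\C^2\otimes\C^2$ so that the $L$-operator of the short root is
$G_1=G\otimes1$, with $G$ as in \eqref{G}. The $L$-operator of the long root
acts by \eqref{G} on the two middle weight vectors and trivially on the other
two. Write it as $L_{12}$ times the flip of the tensor factors.
We obtain an equation of the form introduced in \cite{KP}.

\begin{theorem}\label{th:qre}
For $r=2$ one has
\[
(L_{12}G_2L_{21}G_1)\,K=K\,(G_1L_{12}G_2L_{21}),
\]
and for $r=1$ the same holds with the two products interchanged. Here the
factors carry the sites $1,2,3,4$ on the left and $4,3,2,1$ on the right.
Every solution of the form $\Theta P$ with $\Theta\in\hW$ is a scalar multiple
of $K$.
\end{theorem}

\begin{proof}
The equation is Theorem~\ref{th:int} on this module. Every irreducible
integrable module is a summand of one of its tensor powers. Hence by
\eqref{gl}, for any solution $\Theta P$, the series $\Theta PK^{-1}$ commutes
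with $\bL_\bi$ on all these modules. Apply Lemma~\ref{le:schur}.
\end{proof}

\subsection{$K$ as a product of two dilogarithms}

\begin{proposition}\label{pr:two}
We have $K=\Psi_{q^r}(\mathsf F)^{-1}\Psi_{q^r}(\mathsf E)\,P$, where
\begin{align*}
\mathsf E&=\e^{\xi+r\zeta+2u_3}
+\sum_{n=0}^r\sum_{l=0}^{r-n}\qb rn\qb{r-n}l\e^{\xi+n\zeta+2lu_2},\\
\mathsf F&=\e^{\bar\xi+2u_3}
+\sum_{n=0}^r\sum_{l=0}^{n}\qb rn\qb nl\e^{\bar\xi+n\bar\zeta+2lu_4}.
\end{align*}
\end{proposition}

\begin{proof}
Put $Z=\e^{\xi+r\zeta+2u_3}$, $\bar Z=\e^{\bar\xi+2u_3}$ and
$z=\bar\zeta+2u_4=2u_2-\zeta$. Then $Zb=q^{2r}bZ$ and
$\bar Z\bar b=q^{2r}\bar b\bar Z$, while $\e^z$ commutes with $Z$ and $\bar Z$.
By \eqref{sum}, the dilogarithm part of $K$ is
\[
\Ad\bigl(\psi'(z)^{-1}\bigr)
\bigl(\Psi_{q^r}(\bar b+\bar Z)^{-1}\Psi_{q^r}(b+Z)\bigr).
\]
Now apply \eqref{conj}, using $\omega(z,\xi+k\zeta)=-2r'k$ and
$\omega(z,\bar\xi+k\bar\zeta)=-2r'(r-k)$.
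\end{proof}

\subsection{Action on Fock spaces}
Let the $k$th canonical pair act from the right on vectors $\langle n|$,
$n\in\Z$, by
\[
\langle n|\e^{u_k}=\sqrt{-1}\,q^{\gamma_k(n+1/2)}\langle n|,\qquad
\langle n|\e^{w_k}=\langle n-1|.
\]
The entry $t_k=\e^{w_k}+\e^{2u_k+w_k}$ of \eqref{G} sends $\langle n|$ to
$(1-q^{2\gamma_kn})\langle n-1|$. So the entries of \eqref{G} preserve the Fock
space $\mathcal F$ spanned by the $\langle n|$ with $n\ge0$, where they act as
the $q$-oscillators of \cite[\S4.1]{KOY}. By \eqref{gl}, the matrix elements of
$\bL_i$ thus define the fundamental representation $\pi_i$ of the quantized
coordinate ring $A_q(\mathfrak g)$, taken with the product dual to
$\Delta^{\mathrm{op}}$.

By Soibelman's theorem (\cite{So}; see \cite[\S4.1]{KOY}), the tensor products
$\pi_\bi$ and $\pi_{\bi'}$ are irreducible and isomorphic. Their intertwiner,
normalized to fix the vacuum and composed with the reversal of the tensor
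factors, is the parameter-free $K$ of \cite{KO12} for $r=1$ and of \cite{KO13}
for $r=2$. The monomial part $P$ is represented by
\[
\langle n_1,n_2,n_3,n_4|P=\langle n_1+r'(n_2-n_4),n_4,n_3,n_2|.
\]

\begin{theorem}\label{th:KO}
Expand $K$ in powers of $\e^{u_1}$. On each vector of $\mathcal F^{\otimes4}$
only finitely many terms act nontrivially. The resulting operator preserves
$\mathcal F^{\otimes4}$ and is the Kuniba--Okado intertwiner of type C for
$r=1$ and of type B for $r=2$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be spanned by the $\langle n_1,\dots,n_4|$ with $n_1\in\Z$ and
$n_2,n_3,n_4\ge0$. We have $t_k^n=\sum_l\qb nl\e^{nw_k+2lu_k}$, with binomials
in base $q^{\gamma_k}$. Hence, in Proposition~\ref{pr:two}, positive powers of
$\e^{w_2},\e^{w_3},\e^{w_4}$ enter $\mathsf E$ and $\mathsf F$ only through
$t_2,t_3,t_4$, and every term contains one of these as a factor. So $\mathsf E$
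and $\mathsf F$ preserve $\mathcal M$ and kill the vacuum $\langle0,0,0,0|$.

They conserve $n_2+rn_3+n_4$ and $n_1+r'n_2+n_3$, whose joint eigenspaces in
$\mathcal M$ are finite dimensional. They shift $n_1$ by $+1$ and $-1$
respectively. Therefore they are locally nilpotent. Both have degree one in
$\e^{u_1}$, so $K$ acts on $\mathcal M$ by finite sums and fixes the vacuum.

The matrix elements of $\bL_\bi$ and $\bL_{\bi'}$ are Laurent polynomials that
preserve $\mathcal M$, and Theorem~\ref{th:int} holds in each degree in
$\e^{u_1}$. Summing over the degrees, we see that it holds on $\mathcal M$.
Thus $K$ maps the submodule generated by the vacuum under $\pi_\bi$ onto the
submodule generated by it under $\pi_{\bi'}$. By irreducibility both are
$\mathcal F^{\otimes4}$, and $K$ is the normalized intertwiner.
\end{proof}

\appendix
\section{Proof of Lemma \ref{le:b} for $m=6$}\label{app}

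Here $rr'=3$, $i^*=i$ and $x_*=x_1+r\xi_2+\xi_3+r\xi_4$. We set
\begin{equation}\label{b6}
b=\sum_{k,l,n}C_{kln}\,\e^{\beta_{kln}},\qquad
\beta_{kln}=\xi_1+k\xi_2+l\xi_3+n\xi_4,
\end{equation}
where the nonzero coefficients are
\begin{align*}
r=1:\quad&C_{000}=C_{100}=C_{120}=C_{121}=1,\quad C_{110}=[2];\\
r=3:\quad&C_{k00}=C_{32k}=\qb3k\ \ (0\le k\le3),\quad
C_{210}=C_{211}=C_{311}=[3],\quad C_{310}=[6]/[3].
\end{align*}
They are invariant under $q\to q^{-1}$. Polynomials of this kind occur at $q=1$
in the $G_2$ transition formulas of \cite{BZ}.

By \eqref{xix}, the values of $\frac12\omega(\beta_{kln},x_p)$ for
$p=2,\dots,6$ are
\[
r'k-3,\quad r(l+1)-3k,\quad r'(k+n)-3l,\quad rl-3n,\quad r'n.
\]
Take the coefficient of $\e^{\beta_{kln}+x_6}$ in $[b,\sigma_j^0]$ and that of
$\e^{\beta_{kln}+x_5}$ in $[b,\sigma_i^0]$. The third relation of
Lemma~\ref{le:b} becomes
\begin{gather*}
[r'n]\,C_{kln}+[r'(k+n-1)-3l]\,C_{k,l,n-1}+[r'(k-1)-3]\,C_{k-1,l,n-1}=0,\\
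[rl-3n]\,C_{kln}+[rl-3k]\,C_{k,l-1,n}
=[r]\bigl(\delta_{(k,l,n),(0,1,0)}-\delta_{(k,l,n),(r,2,r)}\bigr).
\end{gather*}
Substitute the listed coefficients. At $(0,1,0)$ and $(r,2,r)$ the left side of
the second equation has the single nonzero term $[r]$ and $[-r]$ respectively.
In every other instance of the two equations, either all terms vanish or
exactly two are nonzero and cancel. This proves the lemma. \qed

\end{document}
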